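\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\mud}{\mu^{\mathrm{dis}}}
\newcommand{\mui}{\mu^{\mathrm{int}}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\out}{\operatorname{out}}
\newcommand{\ok}{\operatorname{ok}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
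\newcommand{\Patrascu}{P\u{a}tra\c{s}cu}

\title{Tight Amortized Cell-Probe Bounds for Dynamic Disjointness\\
at Every Success Probability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the trade-off between total work and success probability for
insert-only multiphase Disjointness with sets of up to quadratic-logarithmic
size. For word size $w$ and every $b\le(\log N/\log w)^2$, we give $N$ fixed
sets of size $b$ and a distribution of $n=N^{1/4}$ insertions interleaved with
$n$ queries. The best probability of answering all queries with $\tau n$ probes
in total, for $2\le\tau\le b$, is
\[
 \big(\tfrac12+\Theta(\tau/b)\big)^n .
\]
More generally, the number of correct answers obeys the Chernoff bound for
independent coins of bias $O(\tau/b)$. For $w=\Theta(\log N)$, success
probability $0.51^n$ therefore already requires
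$\Omega((\log N/\log\log N)^2)$ amortized probes, whereas guessing achieves
$0.5^n$. Earlier Boolean bounds of this order required small constant error on
every query of every input. We also obtain the optimal dependence of query time
on the advantage of a single query, and amortized bounds for incremental
reachability and dynamic triangle detection that start from the empty graph.
\end{abstract}

% =====================================================================
\section{Introduction}\label{sec:intro}
% =====================================================================

We prove that a data structure for dynamic Disjointness with
$o((\log N/\log\log N)^2)$ amortized probes answers $n$ queries correctly with
probability at most $2^{-n+o(n)}$. This is the probability achieved by guessing,
up to the lower-order term. We also determine that term up to a constant factor,
for every budget from constant to quadratic-logarithmic time per operation.

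The problem is the insert-only form of \Patrascu's multiphase
problem~\cite{Pat10}. A family of sets is preprocessed, elements are inserted
into a set $X$, and a query asks whether a given member of the family avoids $X$.
Ko~\cite{KoAm} proved that interleaved insertions and queries cost
$\Omega((\log N/\log\log N)^2)$ expected probes per operation, provided that each
query of each fixed sequence errs with probability at most $2^{-12}$.
Theorem~\ref{thm:total} removes this hypothesis. It bounds the joint
distribution of the work and the number of correct answers for an arbitrary data
structure, and a partial scan of the queried set matches it.

\subsection{Previous work}\label{sec:previous}

\paragraph{Worst-case update time.}
Larsen~\cite{Lar12} combined the Chronogram method of Fredman and
Saks~\cite{FS89} with cell sampling~\cite{PTW10} to prove a quadratic-logarithmic
bound for queries with word-size answers. Larsen, Weinstein and Yu~\cite{LWY20}
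obtained $\widetilde\Omega(\log^{3/2}N)$ for Boolean answers. Ko closed the gap
for multiphase Inner Product~\cite{KoIP} and then for Disjointness~\cite{KoDisj},
using a communication game in which a simulated query is checked against the
true memory.

\paragraph{Amortized and tight Boolean bounds.}
The two closest results are the total-work theorem of~\cite{KoAm}, whose sets
have size $N^{1/4}$, and Ko's later theorem for blocked lopsided
Disjointness~\cite{KoLSD}. The latter shows that scanning is optimal for sets of
size $\Theta((\log N/\log\log N)^2)$. It concerns one final query with a
sufficiently small constant error on every input. It allows polylogarithmic
amortized insertion time, and has a version for worst-case insertion time
$N^{o(1)}$. Ko also proved a tight amortized bound for two-dimensional range
parity with zero error~\cite{KoPar}.

Majority voting extends the bounded-error theorems to error $1/2-\gamma$ on every
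input, at a loss of a factor $\gamma^2$. It does not apply to a data structure
that is only known to succeed on the whole sequence with probability $0.51^n$.
Such a structure need not have an advantage on any individual query.

\paragraph{Exponentially small success probability.}
Weinstein and Yu~\cite{WY16} proved an amortized quadratic-logarithmic bound for
weighted range counting that tolerates success probability
$\exp(-n/\operatorname{polylog}n)$. Their answers have $\Theta(\log n)$ bits, and
\cite{KoAm} points out that its own error guarantee is of a different kind.
Alman, Wang and Yu~\cite{AWY18} proved Chernoff-type bounds on the number of
correct answers for group range queries and connectivity in forests, when the
amortized time is $o(\log n)$. We know of no earlier bound with exponentially
small success probability for a Boolean problem above the logarithmic scale.

\subsection{Our results}

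Throughout, $N=n^4$ is large and the word size satisfies
$\log N\le w\le N^{o(1)}$. Preprocessing is free, and the algorithms may depend
arbitrarily on the family of sets. In an execution, $P_u$ and $P_q$ are the total
numbers of probes made by insertions and by queries, and $Z$ is the number of
correct answers. We write
$d(z\|p)=z\ln\frac zp+(1-z)\ln\frac{1-z}{1-p}$.

\paragraph{Total work.}
The main theorem makes no assumption about correctness or about the cost of any
single operation.

\begin{theorem}[Total work at every success probability]\label{thm:total}
There is an absolute constant $C\ge1$ with the following property. For every
integer $1\le b\le(\log N/\log w)^2$ there are a family of $N$ subsets of $[N]$,
each of size $b$, and a distribution $\cD$ on sequences of $n$ distinct
insertions, each followed by a query, such that the following hold for every
integer $1\le\tau\le b$.
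\begin{enumerate}[label=(\alph*)]
\item Let $p=\frac12+C\tau/b$. For every randomized data structure and every $z$
with $p<z\le1$,
\[
 \Pr\big[P_u\le w^2n,\ P_q\le\tau n,\ Z\ge zn\big]\le e^{-n\,d(z\|p)}.
\]
In particular,
$\Pr[P_u+P_q\le\tau n\text{ and }Z=n]\le(\frac12+C\tau/b)^n$.
\item There is a data structure with one probe per insertion and $\tau$ probes
per query for which $Z$ stochastically dominates the binomial distribution with
parameters $n$ and $\frac12+\tau/(2b)$.
\end{enumerate}
Probabilities are over $\cD$ and the coins of the data structure.
\end{theorem}

Each of our sets has exactly one element in each of $b$ fixed blocks, so the
theorem applies to the blocked problem of~\cite{KoLSD}.

\paragraph{Expected cost and the update--query trade-off.}
Theorem~\ref{thm:total} implies that cost is linear in advantage. In part~(b)
below, a single query arrives after an unannounced number of insertions.
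Amortized insertion time $t_u$ means that every fixed sequence of $u$ insertions
costs at most $ut_u$ probes in expectation.

\begin{theorem}[Cost of an advantage]\label{thm:expected}
Let $0<\gamma\le1/2$.
\begin{enumerate}[label=(\alph*)]
\item In the setting of Theorem~\ref{thm:total}, if $\E Z\ge(\frac12+\gamma)n$,
then $n+\E[P_u+P_q]=\Omega(\gamma nb)$.
\item Let $1\le t_u\le N^{o(1)}$ and $1\le b\le(\log N/\log(t_uw))^2$ be
integers. Suppose that a data structure for $N$ sets of size $b$ has amortized
insertion time $t_u$, and that on every input its query has expected time at
most $t_q$ and error at most $\frac12-\gamma$. Then $1+t_q=\Omega(\gamma b)$.
Query time $O(1+\gamma b)$ is achievable with $t_u=1$.
\end{enumerate}
\end{theorem}

With $w=\Theta(\log N)$, constant $\gamma$ and the largest allowed $b$, we recover
the total-work bound and the trade-off of~\cite{KoAm}, and the tight bounds for
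blocked Disjointness of~\cite{KoLSD}.

\paragraph{Graph applications.}
The success bound carries over to the three graph problems studied
in~\cite{KoAm} (Corollary~\ref{cor:graph-success}). The amortized bounds in that
paper leave the construction of the initial graph out of the average. For
reachability between queried vertices and for triangle detection, we also obtain
bounds averaged over all operations, beginning with no edges
(Corollary~\ref{cor:graph-empty}).

\paragraph{What remains open.}
We do not raise the order $(\log N/\log\log N)^2$. For our sets it cannot be
raised, and for large sets the polynomial bound conjectured in~\cite{Pat10}
remains open. One obstacle is the following. Suppose that every batch of $u$
elements could be absorbed with $u\log^{1/3}N$ probes so that a query takes
$O(\log N/\log\log N)$ probes. We know of no lower bound that excludes this. The
logarithmic method~\cite{BS80} with base $\log^{1/3}N$ would then give
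$O((\log N/\log\log N)^2)$ amortized time for sets of every size. We also do not
settle the question of~\cite{KoAm} about an announced number of insertions.

\subsection{Proof overview}\label{sec:overview}

A data structure that may err can ignore any epoch that rarely affects the
answer. We therefore spread the $b$ elements, or \emph{slots}, of a query set
over $k=\Theta(\log N/\log w)$ scales of age. Half of the queries are disjoint
from $X$. The other half meet $X$ in an essentially uniform slot. The aim is to
show that a probe deals with only $O(1)$ slots.

\paragraph{The Chronogram method.}
Let $G$ be the set of queries that would currently be answered ``disjoint''. Its
\emph{profile} in a slot is the histogram of the elements that these queries have
in that slot. A correct data structure has profiles that vanish on $X$.

We split the cells last written in an epoch into groups, and classify queries by
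the groups they read. Given the contents of a few groups, one can simulate every
query. The simulation is faithful if it avoids the remaining groups. This is a
deterministic form of cell sampling with the verification step of~\cite{KoIP},
and we use it in one direction only, as in~\cite{KoDisj}.

The main step is a regularity lemma for these simulations. We build a predictor
that sees the addresses read by a query and guesses a short list for each slot.
Once the correctly predicted slots are removed, the profile of a class has a
short approximate description, whatever the remaining groups are. The query sets
are random, so a query that reads $\lambda$ cells typically has only
$O(\lambda+1)$ correctly predicted slots over all epochs together. Charging the
transcript once for all epochs is an idea of~\cite{KoLSD}. Our removal of the
peaks of a profile plays the role of the covering argument in that paper, which
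builds on~\cite{Pat11}.

\paragraph{Conditioning on success.}
As in parallel repetition~\cite{Raz98}, we condition on the success event and
split the resulting divergence between insertions and queries. The insertions
may now be far from independent. We reveal a small random sample of them, as in
the pinning arguments of~\cite{Mon08,RT12}. The posterior marginals then predict
the average over $X$ of every profile with a short description. It follows that
$\kappa$ nats spent on lucky insertions buy a total advantage of at most
$\kappa+O(n/b)$.

The success event limits only the cost of the queries that actually occur. To
relate this to the cost of a random query, we stop each query at an independent
exponential time. A query of cost $c$ then has weight $e^{-\alpha c}$, where
$\alpha=\Theta(1/b)$, and this discount cancels the advantage gained by probing.
Ben-David and Blais~\cite{BB25} use exponential discounting for direct product
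theorems in query complexity.

\paragraph{Organization.}
Section~\ref{sec:prelim} fixes the tools and the model. Section~\ref{sec:proof}
constructs the hard distribution and proves both theorems.
Section~\ref{sec:graphs} treats the graph problems.

% =====================================================================
\section{Preliminaries}\label{sec:prelim}
% =====================================================================

\paragraph{Notation.}
We write $\log$ for the binary logarithm, and measure entropy $H$ and divergence
$D$ in nats. For functions on a finite set $U$, the quantities
$\ip gh=\E_y[g(y)h(y)]$ and $\norm h_1=\E_y|h(y)|$ use a uniform $y\in U$. The
density of $Y\subseteq U$ is $|Y|/|U|$. A \emph{weight function} is a nonnegative
function $g$ of mean $1$, and $\Ent(g)=\E_y[g(y)\ln g(y)]\ge0$. All hidden
constants are absolute.

\subsection{Information theory}

We use subadditivity of entropy and three standard facts.

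\begin{fact}[Chain rule]\label{fact:chain}
If $\nu$ is a distribution $\cD$ on sequences conditioned on an event $\cE$, then
$D(\nu\|\cD)=\ln(1/\Pr_\cD[\cE])$. This equals the sum, over the entries of the
sequence, of the $\nu$-expected divergence between the two conditional
distributions of that entry given the earlier ones.
\end{fact}

\begin{fact}[Variational inequality]\label{fact:gibbs}
For distributions $P,Q$ and a positive function $\phi$,
\[ \E_P[\ln\phi]\le D(P\|Q)+\ln\E_Q[\phi]. \]
\end{fact}

\begin{fact}[Hoeffding's inequality]\label{fact:hoeffding}
An average of $r$ independent $[0,1]$-valued variables deviates from its mean by
more than $\delta$ with probability at most $2e^{-2r\delta^2}$. For $K$ such
averages, which may depend on one another, the expected largest absolute
deviation is at most $\sqrt{\ln(2K)/(2r)}$.
\end{fact}

\subsection{Cell-probe model}\label{sec:model}

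Addresses and cell contents have $w$ bits. Only reads and writes are charged, and
operations communicate only through memory. Queries may write. The answer to a
query on a set $S$ is $1$ if $S\cap X=\emptyset$ and $0$ otherwise.

We let the initial memory be arbitrary. Each operation knows, free of charge, the
family of sets, its own position in the sequence, and all the coins. These
conventions only strengthen the lower bounds. In the usual model our upper bounds
lose a constant factor, for reading the elements of the queried set.

Operations terminate almost surely on legal inputs. After fixing the coins, we
view each operation as a decision tree determined by its position and its
argument. Branches that occur in no legal execution are completed arbitrarily.

% =====================================================================
\section{Main proof}\label{sec:proof}
% =====================================================================

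Step~1 proves the regularity lemma. Step~2 uses it to describe the profiles of a
fast query algorithm. Step~3 bounds the advantage of one query under an arbitrary
conditioning of the input, and Step~4 sums this bound over the sequence.

\subsection{The hard distribution and operation sequences}\label{sec:dist}

\paragraph{Parameters.}
Fix $w$ and $b$ as in Theorem~\ref{thm:total}, and set
\[
 \Lambda=w^4,\quad \beta=\Lambda^8,\quad R=\lceil N^{1/200}\rceil,\quad
 k=\Big\lfloor\frac{\log R}{\log\beta}\Big\rfloor,\quad
 \ell_i=R^{10}\beta^i\ \ (0\le i\le k),\quad t_0=b\ell_k .
\]
Our assumptions on $w$ and $b$ give, for large $N$,
\begin{equation}\label{eq:params}
\begin{gathered}
 b\le w^2,\qquad b^2\le\Lambda=R^{o(1)},\qquad 2\le k<w,\qquad b=O(k^2),\\
 \beta^k\le R,\qquad \Lambda^2\ell_k\le R^{12},\qquad t_0\le n/b .
\end{gathered}
\end{equation}
Give each slot $e\in[b]$ a \emph{scale} $i(e)\in[k]$, using each scale at most
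$\lceil b/k\rceil$ times. Put
\[
 U_e=[\ell_{i(e)}]\times[\Lambda],\qquad \cU=U_1\times\dots\times U_b .
\]
Thus $|U_e|\le R^{12}$. Let $\mu$ be the uniform distribution on $[n^3]$. The
symbols $\E_q$ and $\Pr_q$ refer to $q\sim\mu$.

\paragraph{The query sets.}
Fix a universal Turing machine. A \emph{description} of a function with finite
domain is a program that prints its table when given $N,w,b$. Running time is
irrelevant, since descriptions serve only to count functions.

\begin{lemma}[A sample for all simple functions]\label{lem:sampler}
There are tuples $y^q\in\cU$, $q\in[n^3]$, such that every rational-valued
$\psi:\cU\to[0,1]$ with a description of at most $\sqrt N$ bits satisfies
\[ \big|\E_q\psi(y^q)-\E_{y\in\cU}\psi(y)\big|\le N^{-1/10}. \]
\end{lemma}
\begin{proof}
Choose the $N^{3/4}$ tuples independently and uniformly. By
Fact~\ref{fact:hoeffding}, the probability that some $\psi$ fails is at most
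$2^{\sqrt N+1}\cdot2\exp(-2N^{3/4-1/5})=o(1)$.
\end{proof}

Fix such tuples. The universe is $\{1-t_0,\dots,n\}\times[\Lambda]$, which we
embed in $[N]$. For $t\in[n]$ and $q\in[n^3]$, define
\[
 S_{t,q}=\{(t-bj+e,\,v):\ e\in[b],\ (j,v)=y^q_e\}.
\]
These are the $N$ query sets. The first coordinates of the elements of $S_{t,q}$
run through all residues modulo $b$, which gives the $b$ blocks.

\paragraph{The operations.}
Round $t\in[n]$ inserts $(t,x_t)$, where $x_t\in[\Lambda]$ is uniform and
independent of the past. Let $X_t$ be the resulting set. Define two distributions
on $[n^3]$:
\[
 \mud_t\text{ is uniform on }\{q:S_{t,q}\cap X_t=\emptyset\},\qquad
 \mui_t(q)\text{ is proportional to }|S_{t,q}\cap X_t| .
\]
The round then queries $S_{t,q_t}$, where $q_t\sim\frac12(\mud_t+\mui_t)$. This
defines $\cD$. The correct answers are independent fair bits.

The element of $S_{t,q}$ in slot $e$ belongs to $X_t$ exactly when $y^q_e$ lies in
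a certain subset of $U_e$ of density at most $1/\Lambda$. For $e=b$ this subset
contains $(1,x_t)$, so its density is at least $R^{-12}>N^{-1/10}$. Every subset
of $U_e$ has a description of $O(R^{12})$ bits. Hence Lemma~\ref{lem:sampler}
gives
\begin{equation}\label{eq:hits}
 0<\E_q|S_{t,q}\cap X_t|\le b\,(1/\Lambda+N^{-1/10})\le2b/\Lambda .
\end{equation}
So both distributions are well defined, and $\mud_t$ is within total variation
distance $2/b$ of $\mu$.

\paragraph{Profiles.}
The \emph{profile} of a set $G\subseteq[n^3]$ in slot $e$ is the function
\[
 h_{G,e}(y)=|U_e|\cdot\Pr_q[q\in G,\ y^q_e=y]\qquad(y\in U_e).
\]
For a function $h$ on $[\ell]\times[\Lambda]$ and a vector $x\in[\Lambda]^\ell$,
write $h[x]=\frac1\ell\sum_jh(j,x_j)$. For $t\ge t_0$, let
$x^{t,e}=(x_{t-bj+e})_{j\in[\ell_{i(e)}]}$ be the vector of inserted values that
slot $e$ can meet. All of them come from the last $b\ell_{i(e)}$ rounds up to
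$t$. By~\eqref{eq:hits},
\begin{equation}\label{eq:planted}
 \frac1b\sum_eh_{G,e}[x^{t,e}]
 =\frac\Lambda b\,\E_q\big[\one_G(q)\,|S_{t,q}\cap X_t|\big]
 \le(1+\Lambda N^{-1/10})\,\mui_t(G)\le\mui_t(G)+\frac1b .
\end{equation}

The next lemma says that a short hint predicts few slots, even if the hint is
chosen with full knowledge of the query set.

\begin{lemma}[Hints predict few slots]\label{lem:hints}
Let $K\ge\Lambda$, and let $\Sigma$ be a set of size at most $K^{49}$. For
$A\subseteq\Sigma$ and $e\in[b]$, let $L_e(A)\subseteq U_e$ have density at most
$1/K$. Suppose that $(A,e)\mapsto L_e(A)$ has a description of at most $R^{44}$
bits. Then for every choice of hints $B_q\subseteq\Sigma$,
\[
 \E_q\big|\{e:y^q_e\in L_e(B_q)\}\big|\le100\,\E_q|B_q|+102 .
\]
\end{lemma}
\begin{proof}
Call $y\in\cU$ \emph{bad} if, for some $A$, at least $100(|A|+1)$ slots satisfy
$y_e\in L_e(A)$. For fixed $A$ and uniform $y$, at least $r$ slots do so with
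probability at most $(b/K)^r\le K^{-r/2}$. The density of bad tuples is therefore
at most $\sum_{j\ge0}K^{49j-50(j+1)}\le1/b$. Their indicator has a description of
at most $\sqrt N$ bits. By Lemma~\ref{lem:sampler}, $y^q$ is bad for at most a
$2/b$ fraction of the indices $q$. Each such index contributes at most $b$ slots.
\end{proof}

The lemma holds for all such maps at once, so we may apply it to maps built from
the tuples $y^q$.

\subsection{Step 1: a regularity lemma for simulations}\label{sec:step1}

A \emph{template} $F$ assigns to each $q\in[n^3]$ either the symbol $\bot$ or a
set $F_q$ of at most $\Lambda$ addresses. For a set $W$ of addresses, let
\[ F(W)=\{q:F_q\ne\bot,\ F_q\cap W=\emptyset\}. \]
In Step~2, $F_q$ will be the cells read by a simulated query, and $W$ the cells on
which the simulation may be wrong. The proof below uses the boosting argument
of~\cite{TTV09}, with tests that depend on the current predictor as
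in~\cite{HKRR18}. It ends with Maurey's sampling argument~\cite{Pis81}.

\begin{lemma}[Regularity]\label{lem:regularity}
For every template $F$ and slot $e$ there are a set $\Sigma_{F,e}$ of at most
$2R^{40}$ addresses, a map $L_{F,e}$ from address sets to subsets of $U_e$, and a
family $\cN_{F,e}$ of nonnegative functions on $U_e$, with these properties.
\begin{enumerate}[label=(\roman*)]
\item The list $L_{F,e}(A)$ has density at most $R^{-2}$ and depends only on
$A\cap\Sigma_{F,e}$. The set $\Sigma_{F,e}$ and the map $L_{F,e}$ together have a
description of at most $R^{41}$ bits.
\item $\ln|\cN_{F,e}|\le R^9$.
\item For every set $W$ of at most $R^{12}$ addresses, the function
\[
 u_{F,W,e}(y)=|U_e|\cdot
 \Pr_q\big[q\in F(W),\ y^q_e=y,\ y\notin L_{F,e}(F_q)\big]
\]
is within $2R^{-2}$, in the maximum norm, of a member of $\cN_{F,e}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $\eta=R^{-14}$. We maintain a probability vector $\rho_A$ on $U_e$ for every
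address set $A$. All these vectors start uniform. At any moment let
\[
 L(A)=\{y:\rho_A(y)>R^2/|U_e|\},\qquad
 \chi_{W,y}(A)=\one[A\cap W=\emptyset\text{ and }y\notin L(A)].
\]
In the expectations below, indices with $F_q=\bot$ contribute zero. Suppose that
there are a set $W$ of at most $R^{12}$ addresses, an element $y\in U_e$ and a
sign $s\in\{-1,1\}$ with
\begin{equation}\label{eq:violation}
 s\cdot\E_q\Big[\chi_{W,y}(F_q)\big(\one[y^q_e=y]-\rho_{F_q}(y)\big)\Big]>\eta .
\end{equation}
Then, for every $A$, add $s\eta\chi_{W,y}(A)$ to $\rho_A(y)$, and replace $\rho_A$
by its Euclidean projection onto the probability simplex. Repeat while this is
possible.

Consider the potential
$\E_q\sum_{y'\in U_e}(\rho_{F_q}(y')-\one[y^q_e=y'])^2$, which starts at no more
than $2$. By~\eqref{eq:violation}, the addition lowers it by more than
$2\eta^2-\eta^2$. The projection does not raise it, because the simplex is convex
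and contains every point mass. The process therefore stops within $2R^{28}$
steps.

Let $L_{F,e}$ be the final map $L$, and let $\Sigma_{F,e}$ be the union of the
sets $W$ that were used. By induction over the steps, $\rho_A$ is rational and
depends only on $A\cap\Sigma_{F,e}$. It can be computed from the sequence of
triples $(W,y,s)$, without knowing $F$ or the tuples $y^q$. This sequence takes
$O(wR^{40})$ bits. The density bound holds because $\rho_A$ sums to $1$. This
proves~(i).

For the final vectors put
$v_A(y)=|U_e|\,\rho_A(y)\,\one[y\notin L(A)]\in[0,R^2]$. Fix $W$.
Since~\eqref{eq:violation} now fails for both signs, $u_{F,W,e}$ is pointwise
within $|U_e|\eta\le R^{-2}$ of
\[ \bar v=\E_q\big[\one[q\in F(W)]\,v_{F_q}\big]. \]
Estimate this expectation with $r=R^8\Lambda$ independent samples of $q$. By
Fact~\ref{fact:hoeffding}, the estimate is pointwise within $R^{-2}$ of $\bar v$
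except with probability $2|U_e|e^{-2\Lambda}<1$. So~(iii) holds if $\cN_{F,e}$
consists of all averages of $r$ functions from
$\{0\}\cup\{v_A:|A|\le\Lambda\}$, with repetitions allowed. This family does not
depend on $W$, and $\ln|\cN_{F,e}|\le rw\Lambda\le R^9$.
\end{proof}

For each pair $(F,e)$ we fix one choice of these objects.

\subsection{Step 2: the profiles of a fast query}\label{sec:step2}

From now until the end of Step~4, fix a deterministic data structure. Consider a
time $t\ge t_0$. In an execution, $M$ denotes the memory just before query $t$,
and $M_i$ the memory after the first $t-b\ell_i$ rounds. Call $t$ \emph{calm} if,
for every $0\le i\le k$, rounds $t-b\ell_i+1,\dots,t$ make at most
$\Lambda^2\ell_i$ probes.

A \emph{test} assigns to each $q\in[n^3]$ a read-only decision tree of depth at
most $\Lambda$ that accepts or rejects. Run these trees on $M$. Let $G$ be the set
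of accepted indices, let $A_q$ be the set of addresses read by tree $q$, and put
$\lambda=\E_q|A_q|$.

\begin{theorem}[Structure theorem]\label{thm:structure}
There is an absolute constant $C_0\ge1$ for which the following holds. Fix
$t\ge t_0$ and a test. For each slot $e$ there is a family $\cH_e$ of functions
$U_e\to[0,1]$, determined by $M_{i(e)}$, with
\[ \ln(2|\cH_e|)\le\ell_{i(e)}/\Lambda^5 . \]
In every execution in which $t$ is calm, there are functions $f_e$ with
$0\le f_e\le h_{G,e}$ such that
\begin{enumerate}[label=(\roman*)]
\item each $f_e$ is within $2/R$, in the maximum norm, of a nonnegative
combination of members of $\cH_e$ whose coefficients sum to at most $2\Lambda$;
\item $\sum_e\norm{h_{G,e}-f_e}_1\le C_0(\lambda+1)$.
\end{enumerate}
\end{theorem}
\begin{proof}
\emph{The families.}
A \emph{record} for scale $i$ consists of one \emph{recent list} and at most $k$
\emph{group lists}. Each list has at most $\Lambda^2\ell_{i-1}$ address--content
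pairs, and no address is repeated in the record. Together with $M_i$, a record
defines a template $F$. Overwrite $M_i$ with all listed pairs and run tree $q$ on
the result. If it accepts and reads an address from every group list, let $F_q$
be the set of addresses it reads. Otherwise let $F_q=\bot$.

For a slot $e$ of scale $i$, let $\cH_e$ consist of all functions
\[ \min\{\tilde u/(\Lambda\gamma),\,1\}, \]
where $\gamma\in\{1/R,2/R,\dots,1\}$ and $\tilde u\in\cN_{F,e}$ for a template $F$
of this form. The natural logarithm of the number of records is at most
$2w(k+1)\Lambda^2\ell_{i-1}$. Since $\ell_{i-1}\ge R^{10}$,
\[
 \ln(2|\cH_e|)\le2w^2\Lambda^2\ell_{i-1}+R^9+\ln(2R)
 \le\Lambda^3\ell_{i-1}=\ell_i/\Lambda^5 .
\]

\emph{Epochs and signatures.}
Fix an execution in which $t$ is calm. For $i\in[k]$, epoch $i$ consists of rounds
$t-b\ell_i+1,\dots,t-b\ell_{i-1}$. Take the cells whose last write before query
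$t$ occurred in epoch $i$. There are at most $\Lambda^2\ell_i$ of them. Split them
into $\beta$ groups, possibly empty, of at most $\Lambda^2\ell_{i-1}$ cells each.
The $k\beta$ groups obtained from all epochs are pairwise disjoint.

The \emph{signature} $\sigma_i(q)\subseteq[\beta]$ lists the groups of epoch $i$
that meet $A_q$. Thus
\begin{equation}\label{eq:chrono}
 \sum_{i}|\sigma_i(q)|\le|A_q| .
\end{equation}
Below, $\sigma$ ranges over the subsets of $[\beta]$ of size at most $k$. There
are at most $\beta^k\le R$ of these. Put
$G_{i,\sigma}=\{q\in G:\sigma_i(q)=\sigma\}$.

Form a record whose recent list holds the cells written after epoch $i$ and
before query $t$, and whose group lists are the groups in $\sigma$. Take all
contents from $M$. The lists are short enough because $t$ is calm. Let
$F^{i,\sigma}$ be the template of this record, and let $W_{i,\sigma}$ be the union
of the other groups of epoch $i$. Then $|W_{i,\sigma}|\le R^{12}$.

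The overwritten memory agrees with $M$ outside $W_{i,\sigma}$. A tree therefore
avoids $W_{i,\sigma}$ on one of these memories exactly when it does so on the
other, and in that case the two runs coincide. Hence
\begin{equation}\label{eq:faithful}
 F^{i,\sigma}(W_{i,\sigma})=G_{i,\sigma},\qquad
 F^{i,\sigma}_q=A_q\quad\text{for }q\in G_{i,\sigma}.
\end{equation}

\emph{Proof of (i).}
Let $\gamma_{i,\sigma}$ be the least positive multiple of $1/R$ that is at least
$\mu(G_{i,\sigma})$. Then $\sum_\sigma\gamma_{i,\sigma}\le2$. For a slot $e$ of
scale $i$, define
\[
 u_{e,\sigma}=u_{F^{i,\sigma},W_{i,\sigma},e},\qquad
 f_e=\sum_\sigma\min\{u_{e,\sigma},\,\Lambda\gamma_{i,\sigma}\}.
\]
The classes $G_{i,\sigma}$ are disjoint subsets of $G$, so $0\le f_e\le h_{G,e}$.
Replace each $u_{e,\sigma}$ by its approximation from
Lemma~\ref{lem:regularity}(iii). This changes $f_e$ pointwise by at most
$R\cdot2R^{-2}$. It turns the term for $\sigma$ into $\Lambda\gamma_{i,\sigma}$
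times a member of $\cH_e$, as required.

\emph{Proof of (ii).}
For a slot $e$ of scale $i$, let
$Y_{e,\sigma}=\{y:u_{e,\sigma}(y)>\Lambda\gamma_{i,\sigma}\}$. The mean of
$u_{e,\sigma}$ is at most $\gamma_{i,\sigma}$, so this set has density at most
$1/\Lambda$. Say that $q\in G$ \emph{loses} slot $e$ if one of the following
holds:
\begin{enumerate}[label=(\arabic*)]
\item $|\sigma_i(q)|>k$;
\item $q\in G_{i,\sigma}$ and $y^q_e\in L_{F^{i,\sigma},e}(A_q)$, for some
$\sigma$;
\item $q\in G_{i,\sigma}$ and $y^q_e\in Y_{e,\sigma}$, for some $\sigma$.
\end{enumerate}
By~\eqref{eq:faithful}, $f_e$ is at least the profile of the set of indices in $G$
that do not lose $e$. So the sum in~(ii) is at most the expected number of lost
slots. We bound the three kinds separately.

By~\eqref{eq:chrono}, at most $|A_q|/k$ scales satisfy~(1). They contain at most
$\lceil b/k\rceil|A_q|/k=O(|A_q|)$ slots, since $b=O(k^2)$.

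For~(2), apply Lemma~\ref{lem:hints} with $K=R$ and
\[
 \Sigma=\bigcup_{e,\sigma}\Sigma_{F^{i(e),\sigma},e},\qquad
 L_e(A)=\bigcup_\sigma L_{F^{i(e),\sigma},e}(A),\qquad B_q=A_q\cap\Sigma .
\]
By Lemma~\ref{lem:regularity}(i), $|\Sigma|\le R^{42}$, the lists have density at
most $R\cdot R^{-2}$, and the description has $O(bR^{42})$ bits. A slot lost
through~(2) satisfies $y^q_e\in L_e(B_q)$. The expected number of such slots is
thus at most $100\lambda+102$.

For~(3), apply Lemma~\ref{lem:hints} with $K=\Lambda$ and
$\Sigma=[k]\times[\beta]$. The hint $B_q$ is the set of all groups that meet
$A_q$. For $A\subseteq\Sigma$, let $\sigma=\{j:(i(e),j)\in A\}$. Put
$L_e(A)=Y_{e,\sigma}$ if $|\sigma|\le k$, and $L_e(A)=\emptyset$ otherwise.
Listing all the sets $Y_{e,\sigma}$ takes $O(bR^{13})$ bits.
By~\eqref{eq:chrono}, the expected number of slots lost through~(3) is again at
most $100\lambda+102$.
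\end{proof}

\subsection{Step 3: one query under arbitrary conditioning}\label{sec:step3}

The family $\cH_e$ is small, and it is fixed before the values $x^{t,e}$ are
inserted. The next lemma replaces these values by a weight function that the
family cannot tell apart from them.

\begin{lemma}[Pinning]\label{lem:pinning}
Let $x\in[\Lambda]^\ell$ have any distribution, let $\cH$ be a finite family of
functions $[\ell]\times[\Lambda]\to[0,1]$, and let $r\ge1$ be an integer. There is
a random weight function $g$, jointly distributed with $x$, such that
\[
 \E\max_{h\in\cH}\big|h[x]-\ip gh\big|\le\sqrt{\frac{2\ln(2|\cH|)}r},\qquad
 \E\Ent(g)\le\frac{\ell\ln\Lambda-H(x)+r\ln\Lambda}{\ell}.
\]
\end{lemma}
\begin{proof}
Draw $r$ independent uniform positions $j_1,\dots,j_r\in[\ell]$. Let $Y$ consist
of these positions and the values of $x$ at them, and put
$g(j,v)=\Lambda\Pr[x_j=v\mid Y]$. Then $\ip gh=\E[\,h[x]\mid Y]$.

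Let $\hat h=\frac1r\sum_ah(j_a,x_{j_a})$. Fact~\ref{fact:hoeffding}, applied for
each fixed $x$, gives
$\E\max_h|h[x]-\hat h|\le\sqrt{\ln(2|\cH|)/(2r)}$. Since $\hat h$ is determined by
$Y$, Jensen's inequality gives the same bound for $\E\max_h|\ip gh-\hat h|$.
Adding the two bounds proves the first claim.

For the second, $\ell\,\E\Ent(g)=\ell\ln\Lambda-\sum_jH(x_j\mid Y)$, and
$\sum_jH(x_j\mid Y)\ge H(x\mid Y)\ge H(x)-r\ln\Lambda$.
\end{proof}

A weight function may be far from constant in each slot. Averaging over the
slots smooths out most of this effect.

\begin{lemma}[Averaging over slots]\label{lem:weights}
For each $e$, let $g_e$ be a weight function on $U_e$ and put
$g'_e=\min\{g_e,21\}$. Then every $G\subseteq[n^3]$ satisfies
\[
 \frac1b\sum_e\ip{g'_e}{h_{G,e}}\ge\mu(G)-\frac1b\sum_e\Ent(g_e)-\frac{22}b .
\]
\end{lemma}
\begin{proof}
Put $\Gamma(y)=\frac1b\sum_eg'_e(y_e)$ and $\xi=\frac1b\sum_e\Ent(g_e)$. The left
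side equals $\E_q[\one_G(q)\Gamma(y^q)]$, which is at least
$\mu(G)-\E_q|\Gamma(y^q)-1|$.

Let $\varphi(a)=a\ln a-a+1\ge0$, so that $\Ent(g_e)$ is the mean of
$\varphi(g_e)$. For $a\ge21$ we have $\varphi(a)\ge2a$. Also
$\varphi(1)=\varphi'(1)=0$, $\varphi''\ge1/21$ on $(0,21]$, and $\varphi$
increases on $[1,\infty)$. Hence for all $a\ge0$,
\[
 a-\min\{a,21\}\le\varphi(a)/2,\qquad(\min\{a,21\}-1)^2\le42\,\varphi(a).
\]
The coordinates of a uniform $y\in\cU$ are independent. Therefore
$|\E_y\Gamma-1|\le\xi/2$ and $\operatorname{Var}_y\Gamma\le42\xi/b$, and
\[ \E_y|\Gamma-1|\le\xi/2+\sqrt{42\xi/b}\le\xi+21/b . \]
After rounding each $g'_e$ down to multiples of $1/N$, the function
$|\Gamma-1|/21$ has a description of $O(bR^{12}\log N)$ bits. By
Lemma~\ref{lem:sampler}, passing from a uniform $y$ to $y^q$ costs at most
$21N^{-1/10}+2/N\le1/b$.
\end{proof}

Now let $\nu$ be any distribution on the support of $\cD$. Its deficit at
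insertion $j$, and the average deficit seen by the slots at a time $t\ge t_0$,
are
\[
 \kappa_j=\ln\Lambda-H_\nu(x_j\mid x_1,q_1,\dots,x_{j-1},q_{j-1}),\qquad
 \bar\kappa_t=\frac1b\sum_e\frac1{\ell_{i(e)}}
 \sum_{j=1}^{\ell_{i(e)}}\kappa_{t-bj+e}.
\]
Put $\kappa=\sum_j\kappa_j$. The deficits are nonnegative, and $\bar\kappa$ is an
average of shifts of the sequence $(\kappa_j)$. Thus
\begin{equation}\label{eq:shifts}
 \sum_{t\ge t_0}\bar\kappa_t\le\kappa .
\end{equation}
Set $\alpha=21C_0/b$.

\begin{lemma}[Advantage of a test]\label{lem:test}
For every $t\ge t_0$ and every test,
\[
 \E_\nu\big[\mu(G)-\mui_t(G)-\alpha\lambda\big]
 \le\bar\kappa_t+\Pr_\nu[t\text{ is not calm}]+O(1/b).
\]
\end{lemma}
\begin{proof}
Fix a slot $e$ and write $\ell=\ell_{i(e)}$. Condition $\nu$ on the first
$t-b\ell$ rounds, which determine $\cH_e$. Apply Lemma~\ref{lem:pinning} to
$x^{t,e}$ and $\cH_e$ with $r=\ell/\Lambda$. Call the resulting weight function
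$g_e$, and put $\Delta_e=\max_{h\in\cH_e}|h[x^{t,e}]-\ip{g_e}h|$.

By the chain rule, the entropy of $x^{t,e}$ given those rounds is at least
$\sum_j(\ln\Lambda-\kappa_{t-bj+e})$. Also $(\ln\Lambda)/\Lambda\le1/b$. Averaging
over the conditioning, and doing this for every slot, we obtain
\begin{equation}\label{eq:pinned}
 \E\Delta_e\le2\Lambda^{-2},\qquad
 \frac1b\sum_e\E\Ent(g_e)\le\bar\kappa_t+\frac1b .
\end{equation}

Suppose that $t$ is calm, and take $f_e$ from Theorem~\ref{thm:structure}.
Part~(i) of that theorem and $0\le f_e\le h_{G,e}$ give
\begin{align*}
 h_{G,e}[x^{t,e}]\ge f_e[x^{t,e}]
 &\ge\ip{g_e}{f_e}-2\Lambda\Delta_e-4/R\\
 &\ge\ip{g'_e}{h_{G,e}}-21\norm{h_{G,e}-f_e}_1-2\Lambda\Delta_e-4/R .
\end{align*}
Average over $e$. Use~\eqref{eq:planted} on the left, and
Lemma~\ref{lem:weights} and Theorem~\ref{thm:structure}(ii) on the right. This
yields
\[
 \mu(G)-\mui_t(G)-\alpha\lambda
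 \le\frac1b\sum_e\big(\Ent(g_e)+2\Lambda\Delta_e\big)+O(1/b).
\]
If $t$ is not calm, the left side is at most $1$ and the right side is
nonnegative. Take expectations and apply~\eqref{eq:pinned}.
\end{proof}

\subsection{Step 4: the discounted advantage of the whole sequence}
\label{sec:step4}

Given an execution up to and including insertion $t$, let $c_t(q)$ be the cost of
querying $S_{t,q}$ next. Let $\out_t(q)$ be the answer, and let $\ok_t(q)$
indicate that it is correct. The \emph{discounted advantage} is
\[
 a_t=2\,\E_{q\sim(\mud_t+\mui_t)/2}
 \big[\ok_t(q)\,e^{-\alpha c_t(q)}\big]-1 .
\]

\begin{lemma}[Total discounted advantage]\label{lem:discount}
There is an absolute constant $C_1>0$ such that, if every execution in the support
of $\nu$ makes at most $2w^2n$ probes, then
\[ \sum_{t=1}^n\E_\nu a_t\le\kappa+C_1n/b . \]
\end{lemma}
\begin{proof}
Fix $t\ge t_0$. Let $\Theta$ be an independent exponential variable of rate
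$\alpha$. Define tree $q$ by running the query on $S_{t,q}$ and keeping its writes
in local storage. If the query is about to exceed $\Theta$ probes, stop and
accept. Otherwise accept exactly when it answers $1$. Write $G_\Theta$ and
$\lambda_\Theta$ for the accepted set and the mean number of addresses read, and
put
\[ \Xi=\mu(G_\Theta)-\mui_t(G_\Theta)-\alpha\lambda_\Theta\le1 . \]
For each fixed $\Theta\le\Lambda$ these trees form a test. Moreover
$\Pr[\Theta>\Lambda]\le e^{-b}\le1/b$. Hence Lemma~\ref{lem:test} gives
\begin{equation}\label{eq:Xi}
 \E_\nu\E_\Theta\Xi\le\bar\kappa_t+\Pr_\nu[t\text{ is not calm}]+O(1/b).
\end{equation}

Fix the execution. Query $q$ finishes with probability $s(q)=e^{-\alpha c_t(q)}$,
so it is accepted with probability $1-s(q)+s(q)\out_t(q)$. The expected number of
addresses it reads is at most $\E\min\{c_t(q),\Theta\}=(1-s(q))/\alpha$. Under
$\mu$, the probability of being stopped therefore pays for the term
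$\alpha\lambda_\Theta$:
\[
 \E_\Theta\Xi\ge\E_{\mu}[s\cdot\out_t]+\E_{\mui_t}[s\cdot(1-\out_t)]-1
 \ge a_t-2/b .
\]
The last inequality replaces $\mu$ by $\mud_t$, using~\eqref{eq:hits}.

It remains to sum over $t$. Each round lies in at most $b\ell_i$ windows of
$b\ell_i$ consecutive rounds. In every execution in the support of $\nu$, the
number of times that are not calm is thus at most
\[
 \sum_{i=0}^k\frac{b\ell_i\cdot2w^2n}{\Lambda^2\ell_i}
 \le\frac{2bn}{w^5}\le\frac nb .
\]
The times $t<t_0$ contribute at most $t_0\le n/b$, since $a_t\le1$. Now
sum~\eqref{eq:Xi} and use~\eqref{eq:shifts}.
\end{proof}

\subsection{Completing the dynamic bounds}\label{sec:completing}

\begin{proof}[Proof of Theorem~\ref{thm:total}]
\emph{Lower bound.}
Take $C=42C_0+C_1$ and put $\eps=C\tau/b$. Since $p=\frac12+\eps<z\le1$, we have
$\eps<1/2$. It suffices to prove the bound for each setting of the coins, so let
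the data structure be deterministic. Let $\cE$ be the event in~(a), which we may
assume has positive probability, and let $\nu$ be $\cD$ conditioned on $\cE$. As
$\tau\le b\le w^2$, Lemma~\ref{lem:discount} applies to $\nu$. By
Fact~\ref{fact:chain},
\[ \ln(1/\Pr[\cE])=\kappa+\kappa', \]
where $\kappa$ is the contribution of the insertions, defined above, and
$\kappa'$ is the contribution of the queries.

For $0\le\theta<1$, put
\[ \phi_t(q)=1-\theta+2\theta\,\ok_t(q)\,e^{-\alpha c_t(q)} . \]
Under $\cD$, the mean of $\phi_t(q_t)$ given the preceding operations is
$1+\theta a_t\le e^{\theta a_t}$. Apply Fact~\ref{fact:gibbs} to each query
conditioned on its past, and then use Lemma~\ref{lem:discount}:
\begin{equation}\label{eq:upper}
 \E_\nu\sum_t\ln\phi_t(q_t)\le\kappa'+\theta\sum_t\E_\nu a_t
 \le\ln(1/\Pr[\cE])+\theta C_1n/b .
\end{equation}

A wrong answer has $\phi_t=1-\theta$. For a correct answer of cost $c$, convexity
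of the exponential gives
\[
 \phi_t=(1+\theta)\Big(\frac{1-\theta}{1+\theta}
   +\frac{2\theta}{1+\theta}\,e^{-\alpha c}\Big)
 \ge(1+\theta)\,e^{-2\theta\alpha c}.
\]
On $\cE$ we have $Z\ge zn$ and $P_q\le\tau n$, so
\[
 \sum_t\ln\phi_t(q_t)\ge
 n\big(z\ln(1+\theta)+(1-z)\ln(1-\theta)-2\theta\alpha\tau\big).
\]
Combine this with~\eqref{eq:upper}. Since
$\theta(2\alpha\tau+C_1/b)\le\theta\eps\le\ln(1+2\theta\eps)$, we get
\[
 \Pr[\cE]^{1/n}\le\frac{1+2\theta\eps}{(1+\theta)^z(1-\theta)^{1-z}}
 =\frac{p\zeta+1-p}{\zeta^z},\qquad
 \text{where }\zeta=\frac{1+\theta}{1-\theta}.
\]
Here $\zeta$ can be any number in $[1,\infty)$. For $z<1$, the choice
$\zeta=z(1-p)/(p(1-z))$ makes the right side $e^{-d(z\|p)}$. For $z=1$, let
$\zeta\to\infty$. The last assertion of~(a) follows from the case $z=1$, and is
trivial if $p\ge1$.

\emph{Upper bound.}
Keep one cell for each element of the universe, and mark it on insertion. A query
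reads the cells of $\tau$ distinct random elements of its set, and answers $1$ if
none is marked. It is always right on a disjoint set, and right with probability
at least $\tau/b$ on an intersecting set. Under $\cD$, each answer is therefore
correct with probability at least $\frac12+\tau/(2b)$, whatever happened before.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:expected}]
Apply Theorem~\ref{thm:total}(a) with $z=\frac12+2C\tau/b$, for each integer
$\tau\ge1$ with $C\tau/b\le1/4$. Pinsker's inequality gives $d(z\|p)\ge2/b^2$, so
the union of these events has probability at most $be^{-2n/b^2}\le1/b$. Consider
an execution outside this union with $P_u\le w^2n$, and take
$\tau=\lfloor P_q/n\rfloor+1$. Then $Z/n\le\frac12+2C\tau/b$; when
$C\tau/b>1/4$, this holds simply because $Z\le n$. Taking expectations and
applying Markov's inequality to $P_u$, we find that every data structure
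satisfies
\begin{equation}\label{eq:linear}
 \frac{\E Z}n\le\frac12+\frac{3C}b\Big(1+\frac{\E P_q}n\Big)
 +\frac{\E P_u}{w^2n}.
\end{equation}
Since $b\le w^2$, part~(a) follows.

For~(b), regard the data structure as one with word size $t_uw$, and use the
distribution for that word size. Run it on the interleaved sequence, discarding
the writes of each query. Every query then behaves as a final query after a prefix
of the insertions. Thus $\E Z\ge(\frac12+\gamma)n$, $\E P_q\le nt_q$ and
$\E P_u\le nt_u$. The last term of~\eqref{eq:linear} is at most
$t_u/(t_uw)^2\le1/b$, and the lower bound follows.

For the upper bound, use the partial scan with
$\tau=\min\{b,\lceil4\gamma b\rceil\}$. If $\tau=b$, it is exact. Otherwise, when
it finds no marked cell, let it answer $1$ with probability $\frac12+\gamma$. On
an intersecting set its error is then at most
$(1-4\gamma)(\frac12+\gamma)\le\frac12-\gamma$.
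\end{proof}

% =====================================================================
\section{Graph applications}\label{sec:graphs}
% =====================================================================

We use the reductions of \Patrascu~\cite{Pat10}, in the form given
in~\cite{KoAm}; for triangles see also~\cite{HKNS15}. The graphs have $V$
vertices, $\log V\le w\le V^{o(1)}$, and $L=(\log V/\log w)^2$. Let $N$ be the
largest fourth power at most $V/3$, let $n=N^{1/4}$, and take
$b=\lfloor(\log N/\log w)^2\rfloor=\Theta(L)$.

\begin{corollary}[Success probability for graph problems]
\label{cor:graph-success}
Consider incremental reachability to a fixed sink in directed acyclic graphs of
depth two, fully dynamic triangle detection, or subgraph connectivity under vertex
activations. For each problem there are an initial graph and a distribution on
sequences of $O(n)$ updates and $n$ queries with the following property. For
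every $\tau\ge1$, every randomized data structure with free preprocessing answers
all queries correctly within $\tau n$ probes with probability at most
$(\frac12+O(\tau/L))^n$.
\end{corollary}
\begin{proof}
Take the incidence graph of the family in Theorem~\ref{thm:total}. It has a vertex
$r_S$ for each set, a vertex $v_x$ for each element, and an edge between them
when $x\in S$. Add one further vertex $s$.

\emph{Reachability.}
Direct the edges from $r_S$ to $v_x$. An insertion of $x$ adds $v_x\to s$. Then
$r_S$ reaches $s$ exactly when $S$ meets $X$.

\emph{Triangle detection.}
An insertion of $x$ adds $\{v_x,s\}$, which keeps the graph bipartite. To query
$S$, add $\{r_S,s\}$, ask for a triangle, and remove that edge. A triangle must
use this edge and a common neighbor $v_x$, so one exists exactly when $S$ meets
$X$.

\emph{Subgraph connectivity.}
Join $s$ to every $v_x$ in advance. The vertices $v_x$ start inactive and all
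others start active. An insertion of $x$ activates $v_x$. Then $r_S$ is connected
to $s$ exactly when $S$ meets $X$.

In each case a graph data structure gives a Disjointness data structure with the
same probes and the same number of correct answers. Apply
Theorem~\ref{thm:total}(a) with $\lceil\tau\rceil$. For $\tau>b$ the claim is
trivial.
\end{proof}

\begin{corollary}[Amortization from the empty graph]\label{cor:graph-empty}
Consider incremental reachability between queried vertices in directed acyclic
graphs of depth two, or fully dynamic triangle detection. For each problem there
is a distribution on sequences of $\Theta(VL)$ operations, starting with no edges,
with the following property. If a randomized data structure answers an expected
fraction $\frac12+\gamma$ of the queries correctly and makes $\tau$ expected
probes per operation, then $1+\tau=\Omega(\gamma L)$.
\end{corollary}
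\begin{proof}
First insert the $Nb$ incidence edges. Then run $\lceil Nb/n\rceil\le N$ phases,
each the image of an independent sample of $\cD$ under the reduction above. For
reachability, each phase uses a new sink. For triangle detection, each phase ends
by deleting the $n$ edges at $s$. There are $\Theta(Nb)$ operations, and a
constant fraction of them are queries.

Condition on the coins and on everything before a given phase. During that phase
we have a Disjointness data structure for the same family, with some fixed initial
memory. Inequality~\eqref{eq:linear} applies to it, because that inequality
assumes nothing about correctness. Averaging over the conditioning and over the
phases gives $\gamma=O((1+\tau)/b)$.
\end{proof}

\section*{AI methodology}
The results and the text of this paper were produced by an AI system. The proofs
have not been refereed or formally verified.

\end{document}
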